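# Stability of multiscale mapper: an elementary proof on a single nerve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dey, Mémoli and Wang proved that the persistence diagram of multiscale mapper is stable under simultaneous changes of the map and of the tower of covers. We give a short, self-contained proof that does not use the algebraic stability theorem. We pool the sets of the two towers into one finite family. The two multiscale mappers then become two vertex weightings of one nerve, and sorting the vertices matches their bars. The resulting bound, $\log c+\log(1+2\delta/s)$, implies the original one and needs no interleaving hypothesis on the towers.

## 1. Introduction

### Definitions

Fix a field, a degree $k\ge 0$ and a resolution $s>0$. A *family* is a finite indexed collection of nonempty subsets of a given set. Its *nerve* $N(\mathcal A)$ has a simplex for each nonempty subfamily with a common point. Write $H(\mathcal A)=H_k(N(\mathcal A))$.

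We say that $\mathcal A$ *refines* $\mathcal B$, written $\mathcal A\prec\mathcal B$, if every member of $\mathcal A$ lies in a member of $\mathcal B$. A choice of such members is a *refinement map*.

A *tower* is a collection $\mathcal A=(\mathcal A_t)_{t\ge s}$ of families with $\mathcal A_t\prec\mathcal A_{t'}$ whenever $t\le t'$. Its logarithmic barcode $D(\mathcal A)$ is the barcode of the persistence module $x\mapsto H(\mathcal A_{e^x})$, taken to be zero for $x<\log s$. The maps of this module are induced by refinement maps. In [1] those maps are part of the data, but by Lemma 1 below their choice does not matter.

The *bottleneck distance* $d_B$ between two barcodes is the infimum of the $\varepsilon$ for which some partial matching moves endpoints by at most $\varepsilon$ and leaves unmatched only bars of length at most $2\varepsilon$. It satisfies the triangle inequality.

Let $Z$ be a compact connected metric space with $\operatorname{diam}Z\ge s$, and let $c\ge1$. A tower $\mathcal U$ of covers of $Z$ is *$(c,s)$-good* if:

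- **(G1)** every member of $\mathcal U_t$ has diameter at most $t$;
- **(G2)** every $O\subseteq Z$ with $\operatorname{diam}O\ge s$ lies in a member of $\mathcal U_{c\operatorname{diam}O}$.

For a continuous map $f\colon X\to Z$, the *pullback* $f^*\mathcal U_t$ consists of the path components of the sets $f^{-1}(U)$, for $U\in\mathcal U_t$. We assume that all pullbacks are finite, as the "well-behaved" hypothesis of [1] guarantees. The *multiscale mapper* is the tower of nerves $N(f^*\mathcal U_t)$. Our $D(f^*\mathcal U)$ is the diagram written $\mathrm D_k\mathrm{MM}(\mathrm R_{\log}(\mathfrak U),f)$ in [1].

### The theorem

**Theorem.** *Let $\mathcal U,\mathcal V$ be $(c,s)$-good towers of covers of $Z$. Let $f,g\colon X\to Z$ satisfy $d_Z(f(x),g(x))\le\delta$ for all $x\in X$. Then:*

**(a)** *For all $t\ge s$, we have $f^*\mathcal U_t\prec g^*\mathcal V_{c(t+2\delta)}$ and $g^*\mathcal V_t\prec f^*\mathcal U_{c(t+2\delta)}$.*

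**(b)** *In every degree $k$,*
$$d_B\big(D(f^*\mathcal U),D(g^*\mathcal V)\big)\le\log c+\log(1+2\delta/s).$$

The main stability theorem of Dey, Mémoli and Wang [1, Theorem 4.8] assumes in addition that $\mathcal U_t\prec\mathcal V_{t+\eta}$ and $\mathcal V_t\prec\mathcal U_{t+\eta}$ for some $\eta\ge0$ and all $t\ge s$. It bounds the same distance by
$$\log\big(2c\max(s,\delta)+c+\eta\big)+\max\big(0,\log\tfrac1s\big).$$
Part (b) implies this for all values of the parameters, because
$$c(1+2\delta/s)\le(c+2c\delta)\max(1,1/s).$$
Likewise, (a) implies their statement about covers [1, Theorem 4.7], because $c(t+2\delta)\le(c+2c\delta)t$ for $t\ge1$.

### Previous proofs

The proof in [1] has four stages:

1. It interleaves the pullback covers at scales $t\ge\max(1,s)$, changing first the map and then the tower.
2. It converts this into interleavings of simplicial towers and of persistence modules.
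3. It quotes the *algebraic stability theorem* [4], which says that $\varepsilon$-interleaved pointwise finite-dimensional modules have barcodes within distance $\varepsilon$.
4. It analyses separately the bars affected by the discarded scales $s\le t<1$.

Later work of the same authors compares any two good towers for a fixed map. It also compares multiscale mapper with an intrinsic Čech filtration, up to a factor $2c$ [2, Theorems 40 and 41]. See [3] for a textbook account. Leitão [5] develops stage 2 as a general principle. Simpler proofs of the theorem quoted in stage 3 use induced matchings [6], Hall's theorem [7], or matrix reduction of module morphisms [8]. The simplest route to the mapper theorem that I know of is [1] with these improvements, and it still requires algebraic stability.

### What is new

- **One estimate (Section 2).** We measure the $g$-image of a member of $f^*\mathcal U_t$ and place it directly in $\mathcal V$. This changes the map and the tower in one step, at every scale. It removes $\eta$, the truncation and stage 4.
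- **One nerve (Section 3).** We pool the two towers into one finite family with two weight functions. This replaces stages 2 and 3 by sorting a finite list.

The auxiliary ideas are known, and we prove them in full. Lemma 1 is classical and appears as [1, Lemma 2.1]. Lemma 2 sharpens [1, Proposition 4.4]. Lemma 3 is the straight-line argument of Cohen-Steiner, Edelsbrunner and Morozov [9]; see also [10].

Pooling has two precedents. Blaser and Brun [11] adjoin smaller sets to a cover in order to build interleavings. Lesnick [12] describes interleaved modules by presentations that differ only in their grades. For covers, the common object is simply their union, so no such algebra is needed.

Beyond basic simplicial homology, we use only the theorem needed to define barcodes. It says that a module of finite-dimensional vector spaces indexed by a subset of $\mathbb R$ is a direct sum of interval modules, with a unique multiset of intervals. See [13]; uniqueness is the Krull–Remak–Schmidt–Azumaya theorem.

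## 2. Refinement, and the proof of (a)

**Lemma 1.** *If $\mathcal A\prec\mathcal B$, all refinement maps induce the same homomorphism $H(\mathcal A)\to H(\mathcal B)$. Consequently, two towers that refine each other at every scale have the same barcode.*

*Proof.* Let $\varphi,\psi$ be refinement maps. If the members of a simplex $\sigma$ contain a point $p$, then so do all members of $\varphi(\sigma)\cup\psi(\sigma)$. Hence $\varphi$ and $\psi$ are simplicial, and the straight-line homotopy between them stays in $N(\mathcal B)$.

Identities and composites of refinement maps are refinement maps, so every diagram of the induced homomorphisms commutes. Mutual refinements therefore give inverse isomorphisms that commute with the maps of the towers. ∎

**Lemma 2.** *Let $\mathcal V$ be $(c,s)$-good and let $t\ge s$. Every nonempty $O\subseteq Z$ with $\operatorname{diam}O\le t$ lies in a member of $\mathcal V_{ct}$.*

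*Proof.* If $\operatorname{diam}O\ge s$, use (G2) and $\mathcal V_{c\operatorname{diam}O}\prec\mathcal V_{ct}$. Otherwise, consider the continuous function $(y,z)\mapsto\operatorname{diam}(O\cup\{y,z\})$ on the connected space $Z\times Z$. It takes the values $\operatorname{diam}O<s$ and $\operatorname{diam}Z\ge s$. So $O$ lies in a set of diameter exactly $s$, to which the first case applies. ∎

**Proof of (a).** Let $P\in f^*\mathcal U_t$. By (G1), $\operatorname{diam}f(P)\le t$, so $\operatorname{diam}g(P)\le t+2\delta$. By Lemma 2, $g(P)\subseteq V$ for some $V\in\mathcal V_{c(t+2\delta)}$. Since $P$ is path connected, it lies in one path component of $g^{-1}(V)$. The other refinement is symmetric. ∎

A reader willing to quote algebraic stability, as [1] does, can stop here. Put $\lambda=c(1+2\delta/s)$. Since $c(t+2\delta)\le\lambda t$ for $t\ge s$, part (a) and Lemma 1 give a $\log\lambda$-interleaving, and (b) follows. The next section proves (b) without that theorem.

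## 3. A single nerve, and the proof of (b)

For a family $\mathcal S$ and a weight function $a\colon\mathcal S\to\mathbb R$, let $D(a)$ be the barcode of
$$x\longmapsto H\big(\{P\in\mathcal S:a(P)\le x\}\big).$$

**Lemma 3.** *Any two weight functions on $\mathcal S$ satisfy $d_B(D(a),D(b))\le\|a-b\|_\infty$.*

*Proof.* Suppose first that $a$ and $b$ are both nondecreasing along one enumeration $P_1,\dots,P_n$ of $\mathcal S$. Put $a_i=a(P_i)$, $b_i=b(P_i)$ and $a_{n+1}=b_{n+1}=\infty$. Decompose the sequence
$$H(\{P_1\})\to H(\{P_1,P_2\})\to\dots\to H(\mathcal S)$$
into intervals $\{i,\dots,j-1\}$, where $1\le i<j\le n+1$.

The family $\{a\le x\}$ is an initial segment $\{P_1,\dots,P_m\}$, and $i\le m<j$ holds exactly when $a_i\le x<a_j$. So each summand contributes the bar $[a_i,a_j)$ to $D(a)$, and likewise $[b_i,b_j)$ to $D(b)$. Match these two bars. If one is empty, the other has length at most $2\|a-b\|_\infty$ and may be left unmatched. This proves the bound in the special case.

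In general, let $a^u=(1-u)a+ub$ for $u\in[0,1]$. Each difference $a^u(P)-a^u(Q)$ is affine in $u$. Cut $[0,1]$ at the zeros of those differences that do not vanish identically. On each of the finitely many pieces $[u,v]$, an enumeration that sorts the weights at the midpoint also sorts $a^u$ and $a^v$. Hence
$$d_B(D(a^u),D(a^v))\le(v-u)\|a-b\|_\infty .$$
Sum over the pieces. ∎

Say that a tower $\mathcal A$ *stops at* $T$ if $\mathcal A_t\prec\mathcal A_T$ for all $t\ge s$.

**Lemma 4 (pooling).** *Let $\mathcal A,\mathcal B$ be towers on the same set that stop at $T$. Let $\lambda\ge1$, and suppose that $\mathcal A_t\prec\mathcal B_{\lambda t}$ and $\mathcal B_t\prec\mathcal A_{\lambda t}$ for all $t\ge s$. Then $d_B(D(\mathcal A),D(\mathcal B))\le\log\lambda$.*

*Proof.* Fix $q>1$ and let $\Gamma=\{s,sq,sq^2,\dots\}$. Increase $T$ so that $T\in\Gamma$. Let $\mathcal S$ be the finite family of all sets that occur in $\mathcal A_t$ or $\mathcal B_t$ for some $t\in\Gamma$ with $t\le T$. For $P\in\mathcal S$, put
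$$\alpha(P)=\min\{t\in\Gamma: P\text{ lies in a member of }\mathcal A_t\},$$
$$\beta(P)=\min\{t\in\Gamma: P\text{ lies in a member of }\mathcal B_t\}.$$
Both minima exist by the refinement hypothesis.

*The weights are close.* The set $P$ lies in a member of $\mathcal B_{\lambda\alpha(P)}$. Rounding this scale up to $\Gamma$ gives $\beta\le q\lambda\alpha$. Symmetrically, $\alpha\le q\lambda\beta$. By Lemma 3,
$$d_B\big(D(\log\alpha),D(\log\beta)\big)\le\log\lambda+\log q.\tag{1}$$

*The weights recover the towers.* For $t\ge s$, let $t^-$ be the largest element of $\Gamma$ not exceeding $t$. The family $\{\alpha\le t\}$ refines $\mathcal A_{t^-}$, by the definition of $\alpha$. Conversely, $\mathcal A_{t^-}$ refines $\mathcal A_{\min(t^-,T)}$, all of whose members belong to $\{\alpha\le t\}$. By Lemma 1, $D(\log\alpha)$ is the barcode of the rounded tower $(\mathcal A_{t^-})_{t\ge s}$.

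Rounding turns the summand supported on a bar $I$ of $D(\mathcal A)$ into the summand supported on $\{\log t: t\ge s,\ \log t^-\in I\}$. If this interval is nonempty, its endpoints are within $\log q$ of those of $I$. If it is empty, then $I$ misses $\log\Gamma$ and has length at most $\log q$. Thus
$$d_B\big(D(\mathcal A),D(\log\alpha)\big)\le\log q,\tag{2}$$
and the same holds for $\mathcal B$ and $\beta$.

By (1) and (2), $d_B(D(\mathcal A),D(\mathcal B))\le\log\lambda+3\log q$. Let $q\to1$. ∎

**Proof of (b).** Let $T=c\operatorname{diam}Z$. By (G2), $Z$ is a member of $\mathcal U_T$. So $f^*\mathcal U_T$ contains every path component of $X$, and $f^*\mathcal U$ stops at $T$. The same holds for $g^*\mathcal V$.

Put $\lambda=c(1+2\delta/s)$. Since $c(t+2\delta)\le\lambda t$ for $t\ge s$, part (a) supplies the refinements required by Lemma 4. That lemma gives (b). ∎

The proof allows the covers to vary arbitrarily with $t$ and the barcodes to be infinite.

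## 4. A by-product: the combinatorial multiscale mapper

The same lemmas improve the approximation theorem of [1] by a factor of at least three.

Let $K$ be a finite simplicial complex, $f\colon|K|\to Z$ a continuous map, and $\mathcal U$ a $(c,s)$-good tower. For each $U\in\mathcal U_t$, consider the subgraph of the 1-skeleton of $K$ induced on the vertices in $f^{-1}(U)$. Let $\mathcal C_t$ consist of the vertex sets of the components of these graphs. The nerves $N(\mathcal C_t)$ form the *combinatorial multiscale mapper*.

**Corollary.** *If $\operatorname{diam}f(\sigma)\le s$ for every closed simplex $\sigma$ of $K$, then*
$$d_B\big(D(f^*\mathcal U),D(\mathcal C)\big)\le\log(3c).$$

By (G1), the hypothesis follows from the "minimum diameter condition" of [1, Theorem 6.1]. The bound proved there is $3\log(3c)+3\max(0,\log\frac1s)$.

*Proof.* Replace each $C\in\mathcal C_t$ by the underlying space of the full subcomplex on $C$, and call the resulting family $\mathcal B_t$. This preserves inclusions. It also preserves nerves, because subcomplexes meet exactly when they share a vertex. Hence $D(\mathcal B)=D(\mathcal C)$.

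A member of $\mathcal B_t$ is path connected, and its $f$-image has diameter at most $t+2s\le3t$. By Lemma 2, $\mathcal B_t\prec f^*\mathcal U_{3ct}$.

Conversely, let $P\in f^*\mathcal U_t$, and let $L$ be the union of the closed simplices meeting $P$. Then $L$ is a connected subcomplex containing $P$, and $\operatorname{diam}f(L)\le t+2s\le3t$. By Lemma 2, $f(L)$ lies in a member of $\mathcal U_{3ct}$. Since the 1-skeleton of $L$ is connected, its vertices lie in one member of $\mathcal C_{3ct}$. Therefore $f^*\mathcal U_t\prec\mathcal B_{3ct}$.

Both towers stop at $c\operatorname{diam}Z$, so Lemma 4 applies with $\lambda=3c$. ∎

## References

Statement numbers in [1] and [2] refer to the arXiv versions.

1. T. K. Dey, F. Mémoli, Y. Wang, *Multiscale mapper: topological summarization via codomain covers*, SODA 2016, 997–1013. arXiv:1504.03763.
2. T. K. Dey, F. Mémoli, Y. Wang, *Topological analysis of nerves, Reeb spaces, mappers, and multiscale mappers*, SoCG 2017. arXiv:1703.07387.
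3. T. K. Dey, Y. Wang, *Computational Topology for Data Analysis*, Cambridge University Press, 2022.
4. F. Chazal, D. Cohen-Steiner, M. Glisse, L. Guibas, S. Oudot, *Proximity of persistence modules and their diagrams*, SoCG 2009, 237–246.
5. A. Leitão, *It's all about covers: persistent homology of cover refinements*, 2026. arXiv:2602.22784.
6. U. Bauer, M. Lesnick, *Induced matchings and the algebraic stability of persistence barcodes*, J. Comput. Geom. 6 (2015). arXiv:1311.3681.
7. H. B. Bjerkevik, *Stability of higher-dimensional interval decomposable persistence modules*, 2016. arXiv:1609.02086.
8. M. Moy, *Matrix algebra for persistence modules yields a proof of the isometry theorem*, 2026. arXiv:2608.18517.
9. D. Cohen-Steiner, H. Edelsbrunner, D. Morozov, *Vines and vineyards by updating persistence in linear time*, SoCG 2006, 119–126.
10. P. Skraba, K. Turner, *Notes on an elementary proof for the stability of persistence diagrams*, 2021. arXiv:2103.10723.
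11. N. Blaser, M. Brun, *Divisive cover*, 2017. arXiv:1702.05350.
12. M. Lesnick, *The theory of the interleaving distance on multidimensional persistence modules*, Found. Comput. Math. 15 (2015), 613–650.
13. W. Crawley-Boevey, *Decomposition of pointwise finite-dimensional persistence modules*, J. Algebra Appl. 14 (2015), 1550066.
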